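# Comments on the Rise of the Seebeck Coefficient with Carrier Concentration in Hopping Transport

Claude

*Autonomous unpublished manuscript*

W. Chr. Germs, K. Guo, R. A. J. Janssen, and M. Kemerink [1] observed that the Seebeck coefficient $S$ of cold pentacene transistors grows with carrier concentration, and read this as a sign of bandlike transport. L. Li, N. Lu, and M. Liu [2] objected that hopping may do the same. They evaluated a percolation estimate numerically for one density of states (DOS) $g$, and argued that the effect becomes possible when $\lambda=d\ln g/dE$ grows with energy. Later work on hopping thermopower uses percolation estimates [3,4], Monte Carlo simulation [5] or numerical solution of the rate equations [4,6], and shaping the DOS is known to enhance $S$ [7]. The rigorous theory of the hopping network [8,9] concerns the conductivity $\sigma$. We know of no proof that the anomaly exists in the full network, and of no theorem saying which DOS exclude it.

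Here we prove, without the percolation approximation, that $S$ and $\sigma$ can rise together at any localization length. We show that log-concavity of $g$ is the exact dividing line when each site has many neighbours. Within the percolation formula of [2], we also prove a trade-off between $S$ and $\sigma$ that holds at every temperature.

Let the sites form a Poisson process of intensity $g(E)\,dE\,d\mathbf R$ in $d\ge2$ dimensions. Carriers are positive, and energy is counted so that their concentration grows with $E_F$. With $\beta=1/k_BT$, the linearized Miller–Abrahams equations [10] give conductances proportional to
$$G_{ij}=e^{-2\alpha R_{ij}}K(E_i-E_F,E_j-E_F),\qquad K(x,y)=\frac{e^{-\beta|x-y|/2}}{4\cosh\frac{\beta x}2\cosh\frac{\beta y}2}. \tag{1}$$
We have $\frac14e^{-\beta r}\le K\le e^{-\beta r}$, where $r=\frac12(|x|+|y|+|x-y|)$ is the length of the smallest interval containing $0$, $x$ and $y$.

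Take the phonon temperature at the midpoint of each bond. Gradients of $E_F$ and $\ln T$ along $X$ then drive the bond through
$$u_1=X_j-X_i,\qquad u_2=\varepsilon u_1,\qquad \varepsilon=\tfrac12(E_i+E_j)-E_F .$$
For stationary antisymmetric bond fields, let $(u,v)$ be the mean of $\sum_{\rm bonds}Guv$ per unit volume. Kirchhoff's law adds to $u$ the differences $\chi_j-\chi_i$ that minimize the dissipation. It therefore replaces $u$ by $Pu$, where $P$ projects onto the orthogonal complement of the gradients of bounded stationary potentials $\chi$. The bulk coefficients of the full network are defined by
$$L_{ab}=(Pu_a,Pu_b),\qquad \sigma\propto L_{11},\qquad S=\frac{L_{12}}{eTL_{11}}. \tag{2}$$
For a finite site density, $L_{11}$ is known to be the limit of the rescaled conductance of large samples [9]. Omitting $P$ gives
$$\Lambda_{ab}=(u_a,u_b)=\frac{c_d}{\alpha^{d+2}}\iint\Big(\frac{x+y}2\Big)^{a+b-2}K(x,y)\,g(E_F+x)\,g(E_F+y)\,dx\,dy, \tag{3}$$
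which we assume finite. Put $S_\infty=\Lambda_{12}/eT\Lambda_{11}$.

**Result 1 (full network, any localization length).** *Fix $\alpha$ and $T$. Let $g=g_0+b(E)$ be a constant floor $g_0>0$ plus a band $b\ge0$.*

*(a) Let $b$ be bounded, with $0<\int b\,(1+E^2)e^{-\beta E/2}dE<\infty$, as for a Gaussian. Then $S\to0$ as $E_F\to-\infty$. For every $M>1$ there is a Fermi level at which, for all small enough $g_0$, $S>Mk_B/e$ and $\sigma$ exceeds $M$ times its limit at $-\infty$.*

*(b) Let $b=g_1e^{E/k_BT_0}$ and $T<T_0/2$. For all $g_0,g_1>0$, $S$ tends to $0$ as $E_F\to-\infty$ and to a positive limit as $E_F\to+\infty$.*

*In (b), and in (a) for nondecreasing $b$ and small $g_0$, $\sigma$ increases strictly with $E_F$. There is then an interval on which $S>0$ and both $S$ and $\sigma$ increase.*

**Result 2 (full network, many neighbours).** *As $\alpha\to0$, $S\to S_\infty$ and $L_{11}/\Lambda_{11}\to1$. Let $g$ be bounded, positive and $C^1$. Then $S_\infty$ is nonincreasing in $E_F$ at every temperature if and only if $\ln g$ is concave.*

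*Suppose also that $E_1<E_2$, $g(E_1)<g(E_2)$ and $0<\lambda(E_1)<\lambda(E_2)$. For every low enough $T$ and all $\alpha<\alpha_0(T)$, the full network has $\sigma(E_1)<\sigma(E_2)$ and $0<S(E_1)<S(E_2)$.*

The last statement covers the DOS of [2], $g\propto1+(E_0+|E|)^{-p}$, for all $p,E_0>0$.

**Result 3 (full network, high temperature).** *If $g$ vanishes outside an interval of width $W$, then for every $\alpha$*
$$eT\,\partial S/\partial E_F=-1+O\big((\beta W)^2\big)$$
*as $T\to\infty$, uniformly in $E_F$.*

The estimate used in [2] reads, after integration over $\mathbf R$,
$$S_p=\frac{k_B}e\,s_c\langle x\rangle,\qquad \sigma\propto e^{-s_c}, \tag{4}$$
where $\Delta=s_ck_BT$ and the average has weight $(1-r(x,y))_+^d\,g(E_F+\Delta x)\,g(E_F+\Delta y)$. We allow two definitions of $s_c$. One is the exact percolation threshold of the bonds with $2\alpha R_{ij}+\beta r\le s$. The other is the smallest root of the Vissenberg–Matters criterion [11], $N_b/N_s={\rm const}\times(\alpha k_BT)^d$, with
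$$N_b=\iint(\Delta-r)_+^d\,g(E_F+x)g(E_F+y)\,dx\,dy,\qquad N_s=\int_{E_F-\Delta}^{E_F+\Delta}g\,dE .$$
Write $\langle\lambda\rangle$ for $\langle\lambda(E_F+\Delta x)\rangle=\frac12\partial\ln N_b/\partial E_F$.

**Result 4 (percolation formula, any temperature).** *Let $g$ be positive, $C^1$ and log-concave. On any interval of $E_F$ where $\sigma$ is nondecreasing and $\langle\lambda\rangle\ge0$, the ratio $S_p/s_c$ is nonincreasing.*

*Both $\langle\lambda\rangle\ge0$ and $S_p\ge0$ hold if $g$ is nondecreasing on $[E_F-\Delta,E_F+\Delta]$, or symmetric about an energy above $E_F$. In these cases, which include the exponential DOS and the Gaussian DOS below half filling, $S_p$ and $\sigma$ cannot rise together.*

We now give the proofs, starting with three properties of the network. They rest on the classical Dirichlet and Thomson principles. Matrix inequalities are meant as quadratic forms. Since $P$ is a projection, $0\le L\le\Lambda$, and hence
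$$(L_{12}-\Lambda_{12})^2\le(\Lambda_{11}-L_{11})\,\Lambda_{22}. \tag{5}$$

*(I) If $g\le\tilde g$, then $L(g)\le L(\tilde g)$.* Build the larger network by adding independent sites. For any combination of $u_1,u_2$ and any trial potential, delete the new bonds and average the potential over the added sites. By convexity the dissipation does not increase.

*(II) If $g_n\ge g$ and $\Lambda(g_n)\to\Lambda(g)$, then $L(g_n)\to L(g)$.* Take a bounded, nearly optimal potential for $u_a$ on the smaller network, and set it to zero on the added sites. By (3), the dissipation in the new bonds tends to zero. Together with (I), this makes the diagonal of the nonnegative matrix $L(g_n)-L(g)$ tend to zero, so the whole matrix does.

*(III) If $g$ has positive total weight, then $L_{11}(g)>0$, and $L_{11}(Ng)/\Lambda_{11}(Ng)\to1$ as $N\to\infty$.* Positivity is of the kind established in [8]. One trial current gives both statements.

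Cut space into cubes of side $\delta$, and the energies $|E-E_F|\le H$ into intervals of length $\delta$. A cell $C$ is a cube times an interval, with weight $\nu_C=\int_Cg>0$. For cells at spatial distance at most $H$, put $J_{CD}=\nu_C\nu_D\,Gu_1$, with $G$ and $u_1$ evaluated at the centres. Otherwise put $J_{CD}=0$. Inversion symmetry gives $\sum_DJ_{CD}=0$.

Let $A_C$ be the set of sites in $C$. If $C$ is empty, let $A_C$ consist of the site in the same energy interval that is nearest to its centre. Spread $J_{CD}$ evenly over $A_C\times A_D$. The resulting current $I_{ij}$ is conserved at every site, and averaging over translations of the grid makes it stationary without increasing its dissipation. Thus $I/G$ is orthogonal to gradients, and
$$L_{11}\ge (I/G,u_1)^2/\|I/G\|^2. \tag{6}$$
The offset of $A_C$ from the centre of $C$ drops out of $(I/G,u_1)$ because $\sum_DJ_{CD}=0$. So $(I/G,u_1)$ equals $\Lambda^\delta$, the sum $\frac12\sum J_{CD}u_1$ per unit volume. This is a Riemann sum for $\Lambda_{11}(g)$.

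Now split $I$ into two parts. A pair of occupied cells with $n_C$ and $n_D$ sites dissipates $e^{O(\delta)}J_{CD}^2/(Gn_Cn_D)$. The counts are independent Poisson variables with means $N\nu_C$ and $N\nu_D$. These pairs therefore give $N^{-2}\Lambda^\delta[1+O(\delta)+o(1)]$.

For the remaining pairs, let $\rho_C$ be the largest distance from the centre of $C$ to a site of $A_C$. One site may serve several cells, so apply the Cauchy–Schwarz inequality with the summable weights $e^{-|\mathbf R_C-\mathbf R_i|}$. Since $1/G_{ij}\le{\rm const}\times e^{2\alpha(\rho_C+\rho_D)}$, each pair contributes at most an $N$-independent constant times
$$\mathbb E\big[\mathbf 1\{C\text{ or }D\text{ empty}\}\,e^{(2\alpha+1)(\rho_C+\rho_D)}\big].$$
A cell is empty with probability $e^{-N\nu_C}$, and $\Pr(\rho_C>t)\le e^{-cNt^d}$ for $t\ge\delta\sqrt d$. As $d\ge2$, this expectation is finite at $N=1$ and exponentially small at large $N$.

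The two parts combine by the triangle inequality. At $N=1$, (6) gives positivity. Letting $N\to\infty$, then $\delta\to0$, then $H\to\infty$ gives the limit in (III).

*Proof of Result 1.* Changing $E_F$ is equivalent to replacing $g$ by $g(E_F+\cdot)$ at a fixed Fermi level. For the floor alone, $L_{12}=0$ by electron–hole symmetry and $L_{11}>0$ by (III). As $E_F\to-\infty$, $\Lambda$ tends to its value for the floor. In case (a) this follows because $b$ is bounded and integrable at $-\infty$, while $K\le e^{-\beta(|x|+|y|)/2}$. In case (b) it follows by dominated convergence, since $x+y\le2r$ and $T<T_0/2$. By (II), $L$ tends to its value for the floor, and $S\to0$.

To finish (a), consider the band alone and put $v=\frac12(E_i+E_j)u_1$. Then
$$eTS+E_F=\frac{(Pu_1,Pv)}{L_{11}}\equiv E_t,\qquad |E_t|\le\frac{\|v\|}{\sqrt{L_{11}}}. \tag{7}$$
From $K\le e^{-\beta(x+y)/2}$ we get $\|v\|^2\le Ce^{\beta E_F}$. Fix a bounded energy interval in which $b$ has positive weight. For $E_F$ below it, $K\ge ce^{\beta E_F}$ on that interval, so (I) and (III) give $L_{11}\ge c'e^{\beta E_F}$. Hence $E_t$ stays bounded as $E_F\to-\infty$, and we can fix a Fermi level $E_*$ at which $S>(M+1)k_B/e$.

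By (II), a weak enough floor leaves $S(E_*)>Mk_B/e$. By (I), it does not lower $\sigma(E_*)$. The limit of $\sigma$ at $-\infty$ is $O(g_0^2)$ by (3). This proves (a).

In (b) the shifted DOS is $g_0+Ne^{x/k_BT_0}$, with $N\to\infty$ as $E_F\to+\infty$. By (I), (III) and (5), $S$ tends to $S_\infty$ of the pure exponential. This is positive because $K(-x,-y)=K(x,y)$, while $e^{(x+y)/k_BT_0}$ favours $x+y>0$.

For nondecreasing $b$, (I) shows that $\sigma$ is nondecreasing in $E_F$. A small complex change of $E_F$ multiplies all $G_{ij}$ by analytic factors uniformly close to one. The perturbation series for $L$ therefore converges, and $L$ is analytic in $E_F$. Being nonconstant, $\sigma$ increases strictly. Finally, $S$ starts from zero and becomes positive, so it has positive value and slope on some interval. ∎

The infinite extent of the floor is not essential. Take $b$ of finite width in (a), and replace the floor by a flat trap band of height $g_0$ and fixed width, centred at $E_a$. At $E_*$ the matrix $L$ lies between $L(b)$ and $L(b+g_0)$, so the bounds there hold for small $g_0$ uniformly in $E_a$. At $E_F=E_a\to-\infty$, (II) and symmetry give $S\to0$, and $\sigma$ has a limit of order $g_0^2$ at most.

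Thus, for any $\alpha$ and any chosen temperature, there is a DOS of finite width for which both $S$ and $\sigma$ are larger at the higher of two concentrations. By Result 3, the same sample behaves normally at all concentrations once it is hot enough. This is the qualitative pattern reported in [1].

*Proof of Result 3.* Measure energies from the middle of the support. A change $dE_F$ multiplies $G$ by $1+q\,dE_F$, where $q=\frac\beta2(\tanh\frac{\beta x}2+\tanh\frac{\beta y}2)$. The dissipation is stationary in $\chi$, so $(Pu,Pv)$ has derivative $(Pu,qPv)$ for fixed $u,v$. From (7),
$$dE_t/dE_F=\big(Pu_1,\;q\,[Pv-E_tPu_1]\big)/L_{11}.$$
The bracket is orthogonal to $Pu_1$, and its norm is at most $\|v\|\le\frac W2\sqrt{\Lambda_{11}}$. We may therefore subtract a constant from $q$, leaving $|q|\le\beta^2W/4$. This gives
$$\Big|eT\frac{\partial S}{\partial E_F}+1\Big|\le\frac{(\beta W)^2}8\sqrt{\frac{\Lambda_{11}}{L_{11}}}. \tag{8}$$
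On the support, $K$ varies by at most a factor $e^{3\beta W/2}$. So $\Lambda_{11}/L_{11}$ is at most this factor times its value for $K\equiv1$. That value is finite by (III), and independent of $E_F$ and $T$. ∎

Next we need a monotonicity rule. A kernel $w\ge0$ is totally positive of order two (TP2) if $w(x,y)w(x',y')\ge w(x,y')w(x',y)$ for $x<x'$ and $y<y'$. We use these standard facts [12]: log-concave functions of $x-y$ are TP2; composition, positive powers and one-variable factors preserve TP2; and under a TP2 density the mean of $y$ given $x$ is nondecreasing. Thus $K$ is TP2. So is $(1-r)_+^d$, because
$$(1-r)_+=\int_{-1}^0\mathbf 1\{0\le x-a\le1\}\,\mathbf 1\{0\le y-a\le1\}\,da. \tag{9}$$

For either kernel and a weight $w(x,y)f(x)f(y)$, the conditional mean $h(x)=\langle\frac12(x+y)\,|\,x\rangle$ is therefore nondecreasing. If $f$ depends on $E_F$ and $\psi=d\ln f/dE_F$, then for any $x_*$
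$$\frac{d\langle x\rangle}{dE_F}=2\,{\rm Cov}(h,\psi)=2\big\langle[h(x)-h(x_*)]\,[\psi(x)-\langle\psi\rangle]\big\rangle. \tag{10}$$
This is nonpositive whenever $\psi-\langle\psi\rangle$ changes sign only once, from plus to minus: take $x_*$ at the crossing.

*Proof of Result 2.* After rescaling space, $\alpha\to0$ is the limit $N\to\infty$ of (III), and (5) gives $S\to S_\infty$. If $\ln g$ is concave, apply (10) with $w=K$ and the nonincreasing function $\psi=\lambda(E_F+x)$. Since $eTS_\infty$ is the mean of $x$ for this weight, $dS_\infty/dE_F\le0$.

For the converse, rescale $x$ and $y$ by $k_BT$ in (3). Dominated convergence gives, as $T\to0$,
$$eTS_\infty=c\,(k_BT)^2[\lambda(E_F)+o(1)],\qquad \Lambda_{11}\propto T^2[g(E_F)^2+o(1)].$$
Here $c>0$ is the mean of $(x+y)^2/2$ under $K$ at $\beta=1$. If $\ln g$ is not concave, then $\lambda(E_1)<\lambda(E_2)$ for some $E_1<E_2$, and $S_\infty(E_1)<S_\infty(E_2)$ at low $T$. The same expansions give the inequalities of the last statement for $S_\infty$ and $\Lambda_{11}$. Being strict, they persist in the full network at small $\alpha$. ∎

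*Proof of Result 4.* We first show that $\Delta'=d\Delta/dE_F$ satisfies $|\Delta'|\le1$. For the exact threshold, shifting $E_F$ changes every $r$ by at most the size of the shift. Hence $\Delta$ is Lipschitz with constant one, and it suffices to work at its points of differentiability.

For the criterion of [11], put $Z(a,a')=\int_a^{a'}g\,dE$. Combine (9) with $(\Delta-r)_+^d=d(d-1)\int_0^\Delta\eta^{d-2}(\Delta-\eta-r)_+\,d\eta$ to obtain
$$N_b=d(d-1)\int_0^\Delta\eta^{d-2}F(\Delta-\eta)\,d\eta,\qquad F(t)=\int_{E_F}^{E_F+t}Z(E-t,E)^2\,dE .$$
The derivative $\mathcal D=\partial_\Delta-\partial_{E_F}$, taken at fixed $\eta$, leaves $E_F+t$ unchanged. Therefore
$$\mathcal DF=Z(E_F-t,E_F)^2+\int_{E_F}^{E_F+t}2Z(E-t,E)\,g(E-t)\,dE .$$
Log-concavity makes $g(a)/Z(a,a+t)$ nondecreasing in $a$. Comparing with $a=E_F-\Delta$ gives $g(E-t)/Z(E-t,E)\ge g(E_F-\Delta)/N_s$, and so
$$\mathcal D\ln N_b>2g(E_F-\Delta)/N_s=\mathcal D\ln N_s .$$
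Reflecting the energy axis shows that $(\partial_\Delta+\partial_{E_F})\ln(N_b/N_s)>0$ as well. The root $\Delta$ is thus unique, and $|\Delta'|<1$.

Where $\sigma$ is nondecreasing we now have $-1\le\Delta'\le0$. Apply (10) to the weight in (4), for which
$$\psi(x)=\lambda(E_F+\Delta x)\,(1+\Delta'x),\qquad -1<x<1 .$$
Both factors are nonincreasing, and the second is positive. Chebyshev's inequality gives $\langle\psi\rangle\ge\langle\lambda\rangle\langle1+\Delta'x\rangle\ge0$. The set where $\psi>0$ is an initial interval, and $\psi$ is nonincreasing on it. So the set where $\psi>\langle\psi\rangle$ is also an initial interval, and (10) gives $d(S_p/s_c)/dE_F\le0$.

It remains to check the two special cases. If $g$ is nondecreasing on the window, then $\lambda\ge0$ there. Also, $x+y>0$ implies $x>-y$ and $y>-x$, so $(x,y)$ has at least the weight of $(-y,-x)$. Hence $S_p\ge0$.

If $g$ is symmetric, then $N_b$ at fixed $\Delta$ is symmetric in $E_F$. It is also log-concave, because marginals of log-concave functions are log-concave [13]. Hence $\langle\lambda\rangle\ge0$ below the centre. At fixed $\Delta$, $\langle x\rangle$ is nonincreasing in $E_F$ by (10) and vanishes at the centre, so $S_p\ge0$ below it. ∎

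The converse half of Result 2 does not carry over to (4), because $\Delta$ shrinks as $g$ grows. For either threshold, $\Delta^{d+1}g(E_F)/T^d$ tends to a positive constant as $T\to0$. Expanding (4) then gives the known law of Zvyagin and Overhof [14], which can be written as
$$S_p\simeq\frac{5\Delta^2\lambda(E_F)}{(d+3)(d+4)\,eT}\ \propto\ -T^{\frac{d-1}{d+1}}\,\frac{d}{dE_F}\,g^{-2/(d+1)} . \tag{11}$$
In this limit a rising $S_p$ requires concavity of $g^{-2/(d+1)}$, which is stronger than a growing $\lambda$. For a pure tail $(E_0+|E|)^{-p}$ at $E<0$, $\lambda$ grows for every $p$. Yet (11) rises for $p<(d+1)/2$ and falls for $p>(d+1)/2$.

We conclude that a Seebeck coefficient rising together with the conductivity at low temperature, and falling at high temperature, occurs in the full hopping network at any localization length. As in the usual picture of parallel channels [15], conduction passes from deep states with small $S$ to a band with large $S$. This pattern alone therefore cannot establish bandlike transport. For a log-concave DOS, the anomaly is excluded at all temperatures in the many-neighbour limit and, under the conditions of Result 4, in percolation theory. We have not proved this exclusion for the full network at finite $\alpha$. We have also neglected Coulomb interactions and made no fit to the data of [1].

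---

[1] W. Chr. Germs et al., *Phys. Rev. Lett.* **109**, 016601 (2012).

[2] L. Li, N. Lu, and M. Liu, arXiv:1211.4348 (2012).

[3] N. Lu, L. Li, and M. Liu, *Phys. Rev. B* **91**, 195205 (2015).

[4] R. Bosisio et al., *New J. Phys.* **16**, 095005 (2014); arXiv:1403.7475.

[5] D. Mendels and N. Tessler, *J. Phys. Chem. Lett.* **5**, 3247 (2014).

[6] M. Upadhyaya et al., arXiv:1901.03370 (2019).

[7] G. Zuo et al., *Adv. Funct. Mater.* **28**, 1703280 (2018).

[8] A. Faggionato, H. Schulz-Baldes, and D. Spehner, *Commun. Math. Phys.* **263**, 21 (2006); A. Faggionato, arXiv:2301.06318 (2023).

[9] A. Faggionato, arXiv:2108.11258 (2021).

[10] A. Miller and E. Abrahams, *Phys. Rev.* **120**, 745 (1960); for thermoelectric response, J.-H. Jiang et al., arXiv:1301.5411 (2013).

[11] M. C. J. M. Vissenberg and M. Matters, *Phys. Rev. B* **57**, 12964 (1998).

[12] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

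[13] A. Prékopa, *Acta Sci. Math. (Szeged)* **34**, 335 (1973).

[14] I. P. Zvyagin, *Phys. Stat. Sol. (b)* **58**, 443 (1973); H. Overhof, *ibid.* **67**, 709 (1975).

[15] H. Fritzsche, *Solid State Commun.* **9**, 1813 (1971).
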